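\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rema}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title[]{Imperfect bifurcation of rotating patches\\ at every even Kirchhoff resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, for the quasi-geostrophic shallow-water equations with a large Rossby radius, the curve of two-fold rotating patches breaks at each even bifurcation point of the Kirchhoff ellipses. This was known at the first of these points only. The same conclusion holds for the generalized SQG equations close to the Euler case.
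\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with rigidly rotating solutions of the planar transport equation
\begin{equation}\label{model}
\partial_t\omega+v\cdot\nabla\omega=0,\qquad v=\nabla^\perp\psi,\qquad \psi=\K*\omega .
\end{equation}
The kernel $\K$ depends only on $r=|x|$. We consider the three choices
\begin{equation}\label{kernels}
2\pi\K=\log r,\qquad 2\pi\K=-K_0(\eps r),\qquad 2\pi\K=\frac{1-r^{-\alpha}}{\alpha}\cdot
\end{equation}
The first one gives the Euler equations. The second one, where $K_0$ is the modified Bessel function and $1/\eps$ is the Rossby radius, gives the quasi-geostrophic shallow-water (QGSW) equations. The third one, with $0<\alpha<1$, gives the generalized surface quasi-geostrophic (gSQG) equations, up to a change of the time unit. The last two models reduce to the first one as $\eps\to0$ or $\alpha\to0$. A V-state is a bounded domain $D$ such that the characteristic function of $e^{i\Omega t}D$ solves \eqref{model} for some constant $\Omega$.

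For the Euler equations, V-states with $m$-fold symmetry were computed by Deem and Zabusky \cite{DZ} and constructed by bifurcation from the disc in \cite{B,HMV}. The two-fold curve is explicit. It consists of Kirchhoff's ellipses
$$
\mathcal E_Q=\big\{w+Q\overline w,\ |w|=1\big\},\qquad \Omega=\tfrac{1-Q^2}{4},\qquad 0<Q<1 .
$$
By the work of Love \cite{Love}, the mode $m\geq3$ of the ellipse is neutral when $Q$ equals the unique root $Q_m\in(0,1)$ of
\begin{equation}\label{disp}
1+Q^m-\frac{1-Q^2}{2}\,m=0 .
\end{equation}
Secondary curves issuing from these ellipses were found numerically in \cite{Kam,LW}. Their existence was proved by Hmidi and Mateu \cite{HM} and by Castro, C\'ordoba and G\'omez-Serrano \cite{CCG2}. When $m$ is even, the secondary curve is again made of two-fold patches. Hence the two-fold diagram has infinitely many crossings, located at $Q_4<Q_6<\cdots$.

The bifurcation from the disc survives for the other two kernels, see \cite{HH,CCG1} for the gSQG equations and \cite{DHR} for the QGSW equations. Recent developments are described in \cite{BGR,H}. The explicit two-fold curve is lost, see for instance \cite{CCGM}, and it is natural to ask what replaces it. For the QGSW equations this question was studied numerically by P\l otka and Dritschel \cite{PD}, and then by Dritschel, Hmidi and Renault \cite{DHR}. The picture put forward in \cite{DHR} is that the crossings at the even values $Q_m$ all open when $\eps>0$, so that Kirchhoff's curve is cut into countably many pieces. The analytical part of that work shows that the curve persists away from the $Q_m$, that the odd bifurcations persist, and that the crossing at $Q_4$ opens. The last point relies on the term of order $\eps^2$ in the equation, and this term does not excite any mode $m\geq6$. To our knowledge the remaining crossings have stayed open since then.

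Our purpose is to settle all of them. Below, a two-fold patch is a simply connected domain that is symmetric about both axes, normalized to have outer conformal radius one.

\begin{Theo}\label{main}
Let $m\geq4$ be even. For every sufficiently small $\eps>0$, the two-fold V-states of the QGSW equations in a fixed neighborhood of $\mathcal E_{Q_m}$ form two disjoint analytic arcs. The nearly elliptical patches on the two sides of $Q_m$ lie on different arcs. Consequently, given $M\geq2$, there is a neighborhood of a compact piece of Kirchhoff's curve in which the two-fold V-states form exactly $M$ disjoint curves for all small $\eps>0$.

The same statements hold for the gSQG equations with small $\alpha>0$.
\end{Theo}

Two comments on the scope of this result are in order.
\begin{rema}
The smallness condition depends on $m$, and the description is restricted to a neighborhood of the ellipses, as in \cite{DHR}. We do not obtain infinitely many cuts for one fixed $\eps$, and we do not exclude that two pieces meet far from the ellipses.
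\end{rema}
\begin{rema}
For the gSQG equations the gap between the two arcs is comparable to $\sqrt\alpha$. For the QGSW equations we prove that it is at least $c\,(\eps^4|\log\eps|)^{(m-2)/4}$, but we do not determine its exact order.
\end{rema}

Let us outline the proof. We start from the idea of \cite{HM}: the number $Q$ is taken as the bifurcation parameter, and the linearized operator at $\mathcal E_Q$ factors into the dispersion function \eqref{disp} and a two-term recursion on the Fourier coefficients. This reduces the problem near $Q_m$ to a scalar equation with a saddle point, as in \cite{DHR,LSW}. The crossing opens exactly when the value $\mathsf v$ at the saddle is not zero. For the gSQG equations a first-order computation is enough.

For the QGSW equations each order of the expansion reaches only one new mode, so that $\mathsf v$ involves nonlinear interactions of arbitrarily high order. A similar mechanism was pointed out by Bardeen \cite{Bar} for the post-Newtonian Maclaurin spheroids. We deal with it in three steps. First, $\mathsf v$ is an analytic function of two quantities of sizes $\eps^2$ and $\eps^4\log\eps$. Because of the logarithm, it suffices to show that $\mathsf v$ does not vanish identically when these quantities are treated as independent. We may then set the first one to zero, which leaves the kernel $\log r+\frac\delta4r^4$. Second, for this kernel the highest modes at each order obey a closed functional equation, which Lagrange inversion turns into an explicit recursion. Third, a combinatorial inequality shows that the recursion preserves positivity up to the resonant index. Hence the resonant coefficient cannot vanish.

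{\bf Notation.} The unit circle is denoted by $\T$, and $w=e^{i\theta}$. We set $e_n(w)=\re w^{2n}$ and write $\langle u\rangle_n$ for the coefficient of $e_n$ in $u$. The coefficient of $x^j$ in a power series $u$ is $[x^j]u$. We always put $q=Q^2$ and
$$
P_n=1+q^n-n(1-q),\qquad n\geq2 .
$$
This quantity is strictly decreasing in $n$, satisfies $\partial_QP_n>0$, and vanishes exactly at $Q=Q_{2n}$.

\section{Formulation of the boundary equation}
It is classical, see \cite{B,HH,DHR}, that a domain $D$ bounded by a $C^1$ Jordan curve is a V-state if and only if
\begin{equation}\label{vstate}
\psi(z)-\tfrac\Omega2|z|^2\quad\hbox{is constant on }\partial D,\qquad \psi=\K*\chi_D .
\end{equation}
We describe a two-fold patch by its exterior conformal map
$$
\Phi(w)=w+\sum_{n\geq1}b_nw^{1-2n}=w+\frac Qw+f(w),\qquad b_n\in\RR,\quad b_1=Q,
$$
and we write $\Phi_Q$ when $f=0$. Fix $\varrho\geq1$ and introduce the Banach spaces
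$$
X=\Big\{f=\sum_{n\geq2}b_nw^{1-2n}\Big\},\qquad Y=\Big\{\sum_{n\geq2}b_ne_n\Big\},
$$
both with the norm $\sum(2n-1)\varrho^{2n}|b_n|$. The choice $\varrho=1$ allows all perturbations of class $C^2$, while $\varrho>1$ produces analytic boundaries. We work in the open set
$$
\mathcal O=\big\{(Q,f)\in\RR\times X:\ Q>0,\ \ Q\varrho^2+\|f\|<1,\ \ \langle|\Phi|^2\rangle_1\neq0\big\},
$$
which contains $(Q,0)$ for $0<Q<\varrho^{-2}$. The identity
\begin{equation}\label{quot}
\mathcal D(w,\xi):=\frac{\Phi(w)-\Phi(\xi)}{w-\xi}=1-\sum_{n\geq1}b_n\sum_{a=1}^{2n-1}w^{-a}\xi^{a-2n}
\end{equation}
shows that for $(Q,f)\in\mathcal O$ the map $\Phi$ is univalent on $|w|\geq1$ and that $\Phi(\T)$ is a $C^1$ Jordan curve. By symmetry, $\psi\circ\Phi$ and $|\Phi|^2$ are series in the $e_n$, $n\geq0$. We define
$$
F(Q,f)=\psi\circ\Phi-\tfrac\Omega2|\Phi|^2-c ,
$$
where $\Omega$ and $c$ are the unique numbers for which the coefficients of $e_0$ and $e_1$ vanish. Then \eqref{vstate} is equivalent to $F=0$. Since $D=-D$, adding $a+a'r^2$ to the kernel only changes $\Omega$ and $c$, and leaves $F$ unchanged.

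For the Euler kernel and a Laurent polynomial $\Phi$, the stream function is explicit. The Cauchy--Pompeiu formula gives, in $\overline D$ and up to a constant,
\begin{equation}\label{faber}
\psi=\tfrac14|z|^2-\tfrac12\re g(z),\qquad g'(z)=\frac1{2\pi i}\int_{\partial D}\frac{\overline\zeta\,d\zeta}{\zeta-z}=\sum_{n\geq1}b_n\mathsf F_{2n-1}(z),\qquad g(0)=0 .
\end{equation}
Here the Faber polynomial $\mathsf F_j$ is the polynomial part at infinity of $(\Phi^{-1}(z))^j$, and we used $\overline\zeta=\Phi(1/\Phi^{-1}(\zeta))$ on $\partial D$. The polynomial $\mathsf F_j$ is monic of degree $j$, and its coefficients are polynomials in the $b_n$. For the ellipse we find $g'=Qz$. With $\Omega=\frac{1-q}4$ it follows that
\begin{equation}\label{grad}
\nabla\big(\psi-\tfrac\Omega2|z|^2\big)(\Phi_Q(w))=\Omega\,w\Phi_Q'(w).
\end{equation}
This vector is normal to the boundary, so $F(Q,0)=0$, which is Kirchhoff's solution.

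Next we embed the QGSW kernel in a family with two parameters. Let $h_0=0$, $h_j=1+\dots+\frac1j$, and
$$
2\pi\K_{\tau,\delta}=\sum_{j\geq0}\frac{\tau^jr^{2j}}{(j!)^2}\,(\log r-h_j)+\delta\sum_{j\geq2}\frac{\tau^{j-2}r^{2j}}{(j!)^2}\cdot
$$
If $\gamma$ denotes Euler's constant, the series expansion of $K_0$ reads
\begin{equation}\label{curve}
-K_0(\eps r)=2\pi\K_{\tau,\delta}+L+\tau Lr^2,\qquad \tau=\frac{\eps^2}4,\quad L=\frac12\log\tau+\gamma,\quad \delta=\tau^2L .
\end{equation}
The last two terms do not affect $F$. From now on $\lambda$ stands either for $(\tau,\delta)\in\RR^2$ or for $\alpha\in(-1,1)$, and we write $F=F(Q,f,\lambda)$. In both cases $\lambda=0$ is the Euler equation.

We shall use the Morse lemma with parameters in the following form.
\begin{lemma}\label{morse}
Let $\beta(u,s,\lambda)$ be real-analytic near the origin, with $\beta(u,s,0)=us$. For small $\lambda$ the function $\beta(\cdot,\cdot,\lambda)$ has a unique critical point near $(0,0)$, and its critical value $\mathsf v(\lambda)$ is analytic. There are analytic functions $x,y$ of $(u,s,\lambda)$, equal to $u,s$ when $\lambda=0$, such that $\beta=\mathsf v(\lambda)+xy$ near the origin.
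\end{lemma}
\begin{proof}
The critical point is given by the implicit function theorem. After moving it to the origin, Taylor's formula gives $\beta-\mathsf v=au^2+bus+cs^2$, where $a,b,c$ are analytic and equal to $0,1,0$ at $\lambda=0$. Put $b'=\frac12(b+\sqrt{b^2-4ac})$, $x=u+cs/b'$ and $y=b's+au$.
\end{proof}

The precise version of Theorem \ref{main} is as follows. Its first point is the result of \cite{HM,CCG2} for even $m=2k$, written in our parametrization.

\begin{Theo}\label{precise}
Let $k\geq2$ and $\varrho^2Q_{2k}<1$. The point $(Q_{2k},0)$ has arbitrarily small open neighborhoods $\mathcal U_k\subset\RR\times X$ with the first three properties below.
\begin{enumerate}
\item For the Euler equations, the zeros of $F$ in $\mathcal U_k$ form two arcs crossing at $(Q_{2k},0)$: the ellipses and a secondary arc.
\item For the QGSW equations with small $\eps>0$, they form two disjoint analytic arcs $\mathcal C_k^\pm$, and
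$$
\operatorname{dist}(\mathcal C_k^-,\mathcal C_k^+)\geq c\,\big(\eps^4|\log\eps|\big)^{\frac{k-1}2}
$$
with $c>0$ independent of $\eps$. As $\eps\to0$, the arc $\mathcal C_k^\pm$ converges in the Hausdorff distance to the union of the ellipses with $\pm(Q-Q_{2k})\geq0$ and one half of the secondary arc.
\item For the gSQG equations with small $\alpha>0$ the same holds, and the distance is comparable to $\sqrt\alpha$.
\item Let $I=[Q_-,Q_+]$, where $0<Q_-<Q_4$, $Q_{2M}<Q_+<Q_{2M+2}$ and $\varrho^2Q_+<1$. Then $I\times\{0\}$ has a neighborhood in which, for all small $\eps>0$ or $\alpha>0$, the zero set of $F$ has exactly $M$ connected components. Each of them is a regular analytic curve.
\end{enumerate}
\end{Theo}

The rest of the paper is devoted to the proof of this theorem.

\section{Analyticity of the functional}
Let $W$ be the Banach algebra of functions $u=\sum u_{ab}w^a\xi^b$ on $\T^2$, with the norm $\sum\varrho^{|a|+|b|}|u_{ab}|$. Let $W_1$ be the subalgebra of functions of $w$ alone. Complex conjugation is an isometry of both.

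\begin{lemma}\label{trace}
The formula
$$
\mathcal T(\kappa,u)(w)=\int_\T\kappa(w/\xi)\,u(w,\xi)\,|d\xi|
$$
defines a bounded bilinear map from $L^1(\T)\times W$ to $W_1$.
\end{lemma}
\begin{proof}
It sends $w^a\xi^b$ to $w^{a+b}\int_\T\kappa(\eta)\eta^{-b}|d\eta|$, and $\varrho^{|a+b|}\leq\varrho^{|a|+|b|}$.
\end{proof}

\begin{prop}\label{analytic}
For both families of kernels, the map $(Q,f,\lambda)\mapsto F(Q,f,\lambda)\in Y$ is real-analytic for $(Q,f)\in\mathcal O$.
\end{prop}
\begin{proof}
Since $\nabla\K$ is locally integrable, $\psi$ is of class $C^1$, and the divergence theorem gives
\begin{equation}\label{contour}
\partial_\theta(\psi\circ\Phi)(w)=-\int_\T\K\big(\Phi(w)-\Phi(\xi)\big)\,\im\Big(\overline{w\Phi'(w)}\,\xi\Phi'(\xi)\Big)\,|d\xi| .
\end{equation}
The last factor and $r^2=|\Phi(w)-\Phi(\xi)|^2$ are continuous polynomial functions of $(Q,f)$ with values in $W$. By \eqref{quot} we have $\|\mathcal D-1\|_W\leq Q\varrho^2+\|f\|<1$. Thus $\ell=\re\log\mathcal D$ is analytic with values in $W$, and
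$$
\log r=\log|1-w/\xi|+\ell .
$$
The kernel $\K_{\tau,\delta}$ has the form $A_1\log r+A_2$, where $A_1,A_2$ are entire functions of $(\tau,\delta,r^2)$. By Lemma \ref{trace}, the right side of \eqref{contour} is therefore analytic with values in $W_1$.

For the gSQG kernel we write $r^{-\alpha}=|1-w/\xi|^{-\alpha}e^{-\alpha\ell}$. The first factor is an analytic function of $\alpha\in(-1,1)$ with values in $L^1(\T)$. Hence the integral \eqref{contour} with the kernel $1-r^{-\alpha}$ is analytic. It vanishes at $\alpha=0$, so its quotient by $\alpha$ is analytic too.

In both cases $\partial_\theta|\Phi|^2\in W_1$ and $\Omega=2\langle\psi\circ\Phi\rangle_1/\langle|\Phi|^2\rangle_1$ are analytic. Therefore $\partial_\theta F$ is analytic with values in $W_1$, which is the claim.
\end{proof}

\section{Study of the linearized operator}
We set $\mathcal L_Q=\partial_fF(Q,0,0)$. The first point below is the factorization of Hmidi and Mateu \cite[Proposition 2]{HM}. They perturb the ellipse by positive powers of $w$. We need negative powers, because $\mathcal L_Q$ is then triangular on polynomials, so we include the short computation.

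\begin{prop}\label{linear}
Let $0<Q<\varrho^{-2}$.
\begin{enumerate}
\item For $h=\sum_{n\geq2}b_nw^{1-2n}\in X$ we have
\begin{equation}\label{L}
\mathcal L_Qh=-\sum_{n\geq2}\frac{P_n}{4n}\,(b_n-Qb_{n+1})\,e_n .
\end{equation}
In particular $\mathcal L_Q:X\to Y$ is an isomorphism unless $Q$ is one of the $Q_{2k}$, $k\geq2$.
\item Let $k\geq2$ and $\varrho^2Q_{2k}<1$. Near $(Q,f,\lambda)=(Q_{2k},0,0)$, the conditions $F\in\RR e_k$ and $b_k=s$ define an analytic function $f=f(Q,s,\lambda)$. Write
$$
F\big(Q,f(Q,s,\lambda),\lambda\big)=\beta(Q,s,\lambda)\,e_k .
$$
Then
\begin{equation}\label{beta}
\beta(Q,0,0)=0,\qquad\partial_s\beta(Q,0,0)=-\frac{P_k}{4k},\qquad
\partial_\lambda\beta(Q_{2k},0,0)=\big\langle\partial_\lambda F(Q_{2k},0,0)\big\rangle_k .
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
{\bf(1)} By density we may assume that $h$ is a Laurent polynomial. The normal displacement of the boundary, multiplied by $|\Phi_Q'|$, is
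$$
\phi=\re\big(h\,\overline{w\Phi_Q'}\big)=\sum_{n\geq2}b_n(e_n-Qe_{n-1}).
$$
The variations of $\Omega$ and $c$ only contribute multiples of $e_0$ and $e_1$, since $|\Phi_Q|^2=1+q+2Qe_1$. Modulo these two modes, \eqref{grad} and the first variation of $\psi$ with respect to the domain give
$$
\mathcal L_Qh=\frac{1-q}4\,\phi+\frac1{2\pi}\int_\T\Big(\log|w-\xi|+\log\Big|1-\frac Q{w\xi}\Big|\Big)\phi(\xi)\,|d\xi| .
$$
Expanding the logarithms, we see that the integral operator multiplies $e_n$ by $-\frac{1+q^n}{4n}$. This proves \eqref{L}. The shift $(b_n)\mapsto(b_{n+1})$ has norm at most one, so $(b_n)\mapsto(b_n-Qb_{n+1})$ is invertible. Finally $P_n/n\to q-1\neq0$.

{\bf(2)} For $Q$ near $Q_{2k}$ we have $P_n\neq0$ for all $n\neq k$. The components $n>k$ of $\mathcal L_Qh$ determine $(b_n)_{n>k}$, as in (1). Once $b_k$ is given, the components $n=k-1,\dots,2$ determine $b_{k-1},\dots,b_2$ successively. So the implicit function theorem applies, and $f(Q,0,0)=0$ by uniqueness. The function $\partial_sf(Q,0,0)$ has $b_k=1$ and $b_{k+1}=0$, which gives the second identity in \eqref{beta}. The third one holds because the range of $\mathcal L_{Q_{2k}}$ has no component on $e_k$.
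\end{proof}

By \eqref{beta} we can write $\beta(Q,s,0)=s\,\Theta(Q,s)$, with $\Theta(Q_{2k},0)=0$ and $\partial_Q\Theta(Q_{2k},0)<0$. In the coordinates $(u,s)$, where $u=\Theta(Q,s)$, Lemma \ref{morse} applies. We denote by $\mathsf v_k(\lambda)$ the corresponding critical value of $\beta$. Everything now depends on showing that it is not zero.

\section{Study of the quartic kernel}
In this section $\tau=0$, so that $2\pi\K=\log r+\frac\delta4r^4$. Our goal is the following result.

\begin{prop}\label{quartic}
For every $k\geq2$ there is $N_k\neq0$ such that $\mathsf v_k(0,\delta)=N_k\delta^{k-1}+O(\delta^k)$.
\end{prop}

The proof rests on three lemmas. The first one isolates the highest modes. To an odd polynomial $S(z)=Qz+\cdots$ we attach
\begin{equation}\label{E}
E_S(z)=H\big(zS(z)\big)-G(z)-G\big(S(z)\big),\qquad G(z)=\int_0^zS,\qquad H(p)=\frac{1+q}2\,p+\frac{1-q}2\,p^2 .
\end{equation}

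\begin{lemma}\label{top}
For $Q$ near $Q_{2k}$ there is an odd real polynomial $S=Qz+\cdots$ such that $E_S=O(z^{2k})$ and
$$
\beta\big(Q,0,(0,\delta)\big)=\tfrac12\,\delta^{k-1}\,[z^{2k}]E_S+O(\delta^k).
$$
\end{lemma}
\begin{proof}
$\bullet$ {\it Symbols.} Consider formal series $u=\sum_{j\geq0}\delta^ju_j(w)$ whose coefficients are Laurent polynomials. We say that $u$ has weight $d$ if, for every $j$, no power higher than $w^{d+2j}$ occurs in $u_j$. Its symbol of weight $d$ is then $\sum_jz^{d+2j}[w^{d+2j}]u_j$. Under multiplication, weights add and symbols multiply. A series of weight less than $d$ has zero symbol of weight $d$. A scalar series in $\delta$ has weight $0$, and its symbol is its constant term. The series $\delta$ itself has weight $-2$ and symbol $1$.

We call $\Phi$ graded if $b_1=Q$, only finitely many $b_n$ are nonzero, and each $b_n$ is a polynomial in $\delta$ divisible by $\delta^{n-1}$. In this case we put
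$$
S(z)=\sum_{n\geq1}\big([\delta^{n-1}]b_n\big)z^{2n-1}.
$$
Then $\Phi(w)$ and $\Phi(1/w)$ have weight $1$, with symbols $z$ and $S(z)$. Let $g$ be as in \eqref{faber}. The Faber polynomials are monic, with coefficients polynomial in $\delta$, and $b_n$ has weight $2-2n$. Therefore, if $u$ has weight $1$ and symbol $U$, then $g(u)$ has weight $2$ and symbol $G(U)$.

Since $D=-D$, we have on $\T$, up to a constant,
$$
4\,\psi\circ\Phi=\Phi(w)\Phi(1/w)-g\big(\Phi(w)\big)-g\big(\Phi(1/w)\big)+\frac{\delta|D|}{2\pi}\,\Phi(w)^2\Phi(1/w)^2+\delta\,\Pi\big(\Phi(w),\Phi(1/w)\big).
$$
Here $\Pi$ is a quadratic form. Its coefficients and the area $|D|$ are polynomials in $\delta$. The last term has weight $0$. Moreover $|D|=\pi(1-q)+O(\delta)$ and $\Omega=\frac{1-q}4+O(\delta)$. It follows that $4F$ has weight $2$ and symbol $E_S$. As $F$ is invariant under $w\mapsto1/w$, we conclude that for a graded $\Phi$ and $j\geq1$,
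\begin{equation}\label{graded}
[\delta^j]F\in\operatorname{span}(e_2,\dots,e_{j+1}),\qquad\big\langle[\delta^j]F\big\rangle_{j+1}=\tfrac12[z^{2j+2}]E_S .
\end{equation}

$\bullet$ {\it Induction.} Expand $f(Q,0,(0,\delta))=\sum_{j\geq1}\delta^jf_j$ and $\beta(Q,0,(0,\delta))=\sum_{j\geq1}\delta^j\beta_j$. Let $\Phi^{(j)}=\Phi_Q+\sum_{i<j}\delta^if_i$, and let $R_j$ be the coefficient of $\delta^j$ in $F$ evaluated at $\Phi^{(j)}$. Then
$$
\mathcal L_Qf_j+R_j=\beta_je_k .
$$
The map $\Phi^{(1)}$ is graded. Assume that $\Phi^{(j)}$ is graded for some $j\leq k-1$. By \eqref{graded}, $R_j$ contains no mode $n>j+1$. By \eqref{L}, the coefficients of $f_j$ of index $n>k$ vanish. Its coefficient of index $k$ vanishes as well, since $s=0$. Hence $\beta_j=\langle R_j\rangle_k$. If $j\leq k-2$, this gives $\beta_j=0$. In that case, using \eqref{L} for $n=k-1,\dots,j+2$, we also find that $f_j$ has no coefficient of index $n>j+1$. So $\Phi^{(j+1)}$ is graded.

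Thus $\Phi^{(k-1)}$ is graded, and $F=O(\delta^{k-1})$ at this map. Its polynomial $S$ has the required properties, by \eqref{graded} and because $[z^2]E_S=0$.
\end{proof}

The second lemma removes the composition $G\circ S$. The quantity $p=zS(z)=Qz^2+\cdots$ is a local coordinate for even functions of $z$. We can therefore define a power series $B=\sum_{j\geq1}B_jx^j$ by
$$
S(z)=Qz\,e^{-B},\qquad x=(2q-2)\,p .
$$
For $n\geq2$ we set $d_n=q^n-1+n(1-q)$ and
\begin{equation}\label{Tn}
T_n=P_n\,[x^{n-1}]\sinh(nB)-d_n\,[x^{n-1}]\cosh(nB)-n\,[x^{n-2}]e^{nB}.
\end{equation}
The sequence $d_n$ is positive and increasing, since $d_1=0$ and $d_{n+1}-d_n=(1-q)(1-q^n)$.

\begin{lemma}\label{lagrange}
If $n\geq2$ and $E_S=O(z^{2n})$, then
$$
[z^{2n}]E_S=\frac{Q^n(2q-2)^{n-1}}{2n^2}\,T_n .
$$
\end{lemma}
\begin{proof}
All residues are taken at the origin. On the one hand, $\Res S^{-2n}dE_S=2nQ^{-2n}[z^{2n}]E_S$. On the other hand, the invariance of residues under a change of variable gives $\Res S^{-2n}d(G\circ S)=\Res z^{-2n}S\,dz$. Hence
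$$
2nQ^{-2n}[z^{2n}]E_S=\Res\Big(S^{-2n}\big(H'(p)\,dp-S\,dz\big)-z^{-2n}S\,dz\Big).
$$
We pass to the variable $p$, using
$$
S^2=Qp\,e^{-B},\qquad z^2=Q^{-1}p\,e^{B},\qquad S\,dz=\tfrac12(1+p\,\partial_pB)\,dp .
$$
A residue in $z$ is twice the residue in $p$, and
$$
[p^{n-1}]\big(e^{\pm nB}p\,\partial_pB\big)=\pm\tfrac{n-1}n\,[p^{n-1}]e^{\pm nB}.
$$
We obtain
$$
2n^2Q^{-n}[z^{2n}]E_S=[p^{n-1}]\Big\{\big(1+2n(H'(p)-1)\big)e^{nB}-q^ne^{-nB}\Big\}.
$$
Finally $1+2n(H'(p)-1)=1-n(1-q)-nx$, so the right side is $(2q-2)^{n-1}T_n$.
\end{proof}

The equation $T_n=0$ can be written as
\begin{equation}\label{rec}
nP_nB_{n-1}=n\,[x^{n-2}]e^{nB}+d_n\,[x^{n-1}]\cosh(nB)-P_n\,[x^{n-1}]\big(\sinh(nB)-nB\big),
\end{equation}
where the right side involves only $B_1,\dots,B_{n-2}$. The third lemma shows that the last term never outweighs the other two.

\begin{lemma}\label{positive}
Let $Q=Q_{2k}$ with $k\geq3$, and assume that $T_n=0$ for $2\leq n\leq k-1$. Then $B_1>0$ and $B_j\geq0$ for all $j\leq k-2$.
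\end{lemma}
\begin{proof}
We have $P_2>\dots>P_{k-1}>0$, and \eqref{rec} with $n=2$ gives $B_1=1/P_2$. Let $3\leq n\leq k-1$ and assume that $B_1,\dots,B_{n-2}\geq0$. By \eqref{rec} it suffices to prove that
\begin{equation}\label{goal}
\Sigma:=P_n\,[x^{n-1}]\big(\sinh(nB)-nB\big)\leq n\,[x^{n-2}]e^{nB}+d_n\,[x^{n-1}]\cosh(nB).
\end{equation}
For $j\leq n-2$, use \eqref{rec} with $j+1$ in place of $n$ and drop its last term. Since $P_n\leq P_{j+1}$ and $d_{j+1}\leq d_n$, we get
\begin{equation}\label{upper}
P_nB_j\leq[x^{j-1}]e^{(j+1)B}+\frac{d_n}{j+1}\,[x^j]\cosh\big((j+1)B\big).
\end{equation}
We shall apply this bound to one of the two smallest indices of each product in $\Sigma$.

For a tuple $\mathbf i$ of positive integers, let $|\mathbf i|$ be the sum of its entries and $B_{\mathbf i}$ the product of the corresponding coefficients. Then $\Sigma$ is the sum of $\frac{n^r}{r!}P_nB_{\mathbf i}$ over all tuples of odd length $r\geq3$ with $|\mathbf i|=n-1$. Call an entry small if at most one other entry is strictly smaller. Every tuple has at least two small entries, so by symmetry
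\begin{equation}\label{sum}
\Sigma\leq\frac12\sum_{r\geq3\ \mathrm{odd}}\frac{n^r}{(r-1)!}\sum_{j,\mathbf i'}P_nB_jB_{\mathbf i'} .
\end{equation}
Here $\mathbf i'$ has length $r-1$, $j+|\mathbf i'|=n-1$, and at most one entry of $\mathbf i'$ is less than $j$. These conditions imply $n\geq(r-1)j+2$. Therefore
\begin{equation}\label{ratio}
\frac{j+1}n\leq\frac12\quad\hbox{if }r=3,\qquad\qquad\frac{j+1}n\leq\frac3{10}\quad\hbox{if }r\geq5\hbox{ and }j\geq2 .
\end{equation}
We insert \eqref{upper} in \eqref{sum} and treat the two resulting sums separately.

$\bullet$ {\it The exponential term.} It is the sum of $\frac{(j+1)^s}{s!}B_{\mathbf i''}$ over the tuples $\mathbf i''$ of length $s\geq0$ with $|\mathbf i''|=j-1$. Note that $j\geq2$ when $s\geq1$. With $N=r-1+s$ we have
$$
\frac{n^r}{(r-1)!}\,\frac{(j+1)^s}{s!}=n\,\frac{n^N}{N!}\binom Ns\Big(\frac{j+1}n\Big)^s .
$$
The factor $\binom Ns$ counts the ways of interlacing $\mathbf i'$ and $\mathbf i''$. So we are summing over tuples $\mathbf l$ of length $N$ with $|\mathbf l|=n-2$, together with a set $J$ of $s$ positions, those occupied by $\mathbf i''$. Fix $\mathbf l$ and order its positions by increasing entries, breaking ties in a fixed way. All entries in $J$ are less than $j$, and at most one entry outside $J$ is. Hence $J$ is contained in the first $s+1$ positions, and there are at most $s+1$ choices for $J$. By \eqref{ratio}, the term $n\frac{n^N}{N!}B_{\mathbf l}$ therefore appears with a coefficient not larger than
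$$
c_N=\frac12\bigg((N-1)\,2^{2-N}+\sum_{\substack{0\leq s\leq N-4\\ s\equiv N\ (\mathrm{mod}\ 2)}}(s+1)\Big(\frac3{10}\Big)^s\bigg).
$$
The first term comes from $r=3$, that is $s=N-2$. We have $c_2=c_3=\frac12$ and $c_4=\frac78$. The series $\sum(s+1)(3/10)^s$ is less than $1.32$ when summed over even $s$, and less than $0.73$ when summed over odd $s$. Thus $c_N<\frac12(0.5+1.32)<1$ for $N\geq5$. This part of \eqref{sum} is consequently at most $n[x^{n-2}]e^{nB}$.

$\bullet$ {\it The hyperbolic cosine term.} It is the sum of $d_n\frac{(j+1)^{s-1}}{s!}B_{\mathbf i''}$ over the tuples of even length $s\geq2$ with $|\mathbf i''|=j$. Again $j\geq2$, and all entries of $\mathbf i''$ are less than $j$. Now $N=r-1+s$ is even, $N\geq4$, $|\mathbf l|=n-1$, and
$$
\frac{n^r}{(r-1)!}\,\frac{(j+1)^{s-1}}{s!}=\frac{n^N}{N!}\binom Ns\Big(\frac{j+1}n\Big)^{s-1}.
$$
The same count shows that $d_n\frac{n^N}{N!}B_{\mathbf l}$ appears with a coefficient not larger than
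$$
c_N'=\frac12\bigg((N-1)\,2^{3-N}+\sum_{\substack{2\leq s\leq N-4\\ s\ \mathrm{even}}}(s+1)\Big(\frac3{10}\Big)^{s-1}\bigg).
$$
We have $c_4'=\frac34$, and $c_N'<\frac12\big(\frac58+\frac{0.32}{0.3}\big)<1$ for $N\geq6$. So this part is at most $d_n[x^{n-1}]\cosh(nB)$, and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{quartic}]
Take $Q=Q_{2k}$ and the polynomial $S$ of Lemma \ref{top}. Lemma \ref{lagrange} gives $T_n=0$ for $2\leq n\leq k-1$. Since $P_k=0$,
$$
T_k=-d_k\,[x^{k-1}]\cosh(kB)-k\,[x^{k-2}]e^{kB},
$$
and this expression involves only $B_1,\dots,B_{k-2}$. If $k=2$ it equals $-2$. If $k\geq3$, Lemma \ref{positive} gives $T_k\leq-k\,(kB_1)^{k-2}/(k-2)!<0$. By Lemmas \ref{top} and \ref{lagrange}, we have near $Q_{2k}$
$$
\beta\big(Q,0,(0,\delta)\big)=\delta^{k-1}N(Q,\delta),\qquad N_k:=N(Q_{2k},0)=\frac{Q^k(2q-2)^{k-1}}{4k^2}\,T_k\neq0,
$$
where $N$ is analytic.

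Let $(Q_*,s_*)=(Q_{2k},0)+O(\delta)$ be the critical point of $\beta(\cdot,\cdot,(0,\delta))$. We have $\partial_Q\beta(Q_*,s_*)=0$, while $\partial_Q\beta(Q_*,0)=O(\delta^{k-1})$ and $\partial_s\partial_Q\beta$ stays away from zero. Hence $s_*=O(\delta^{k-1})$. Using $\partial_s\beta(Q_*,s_*)=0$, we conclude that
$$
\mathsf v_k(0,\delta)=\beta(Q_*,0)+O(s_*^2)=N_k\delta^{k-1}+O(\delta^k).\qedhere
$$
\end{proof}

\section{Opening of the crossings}
We can now estimate the critical value for the two physical kernels.

\begin{prop}\label{value}
Let $k\geq2$.
\begin{enumerate}
\item Along the curve \eqref{curve}, for small $\eps>0$, the value $\mathsf v_k$ has a constant sign and satisfies
$$
|\mathsf v_k|\geq c\,\big(\eps^4|\log\eps|\big)^{k-1}.
$$
\item For the gSQG kernel, with $Q=Q_{2k}$,
$$
\mathsf v_k(\alpha)=\frac{(1-Q^2)Q^k}{4k^2(k^2-1)}\,\alpha+O(\alpha^2).
$$
\end{enumerate}
\end{prop}
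\begin{proof}
{\bf(1)} Write $\mathsf v_k=\sum\mathsf v_{ij}\tau^i\delta^j$. This series converges near the origin, and $\mathsf v_{0,k-1}\neq0$ by Proposition \ref{quartic}. Let $a\leq2k-2$ be the least value of $i+2j$ with $\mathsf v_{ij}\neq0$. Let $b$ be the largest $j$ among the pairs which attain it. Along \eqref{curve} we have $\tau^i\delta^j=\tau^{i+2j}L^j$ and $L\to-\infty$. The terms with $i+2j>a$ add up to $O\big((\tau|L|^{1/2})^{a+1}\big)$. Therefore
$$
\mathsf v_k=\mathsf v_{a-2b,b}\,\tau^aL^b\,\big(1+o(1)\big).
$$
Either $a<2k-2$, or $a=2k-2$ and $b=k-1$. In both cases the lower bound follows.

{\bf(2)} Since $\mathsf v_k$ is a critical value, \eqref{beta} gives $\mathsf v_k'(0)=\langle\partial_\alpha F(Q,0,0)\rangle_k$. At $\alpha=0$ we have $\partial_\alpha\K=-\frac1{4\pi}\log^2r$. Put $\xi=e^{i(\theta-\eta)}$. On the ellipse the last factor in \eqref{contour} equals $-(1-q)\sin\eta$, and
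$$
\log r=A(\eta)+C(2\theta-\eta),\qquad A(\eta)=-\sum_{j\geq1}\frac{\cos j\eta}j,\qquad C(\varphi)=-\sum_{j\geq1}\frac{Q^j\cos j\varphi}j\cdot
$$
Thus
$$
\partial_\theta\partial_\alpha(\psi\circ\Phi_Q)=-\frac{1-q}{4\pi}\int_0^{2\pi}\big(A(\eta)+C(2\theta-\eta)\big)^2\sin\eta\,d\eta .
$$
The term $A^2$ contributes nothing, by parity, and $C^2$ contributes a multiple of $\sin2\theta$. For $k\geq2$ we have $\int_0^{2\pi}A(\eta)\sin k\eta\,\sin\eta\,d\eta=-\frac\pi{k^2-1}$. So the coefficient of $\sin2k\theta$ on the right side is $-\frac{(1-q)Q^k}{2k(k^2-1)}$. It remains to integrate in $\theta$ and to recall that $|\Phi_Q|^2$ has no component on $e_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
{\bf(1)--(3)} Use the coordinates $u=\Theta(Q,s)$ and $s=b_k$. Choose a small $r_0>0$, then a much smaller $\eta_0>0$, and set
$$
\mathcal U_k=\big\{(Q,f):\ |u|<\eta_0,\ \ |s|<\eta_0,\ \ \|f-sw^{1-2k}\|<r_0\big\},
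$$
with $Q$ close to $Q_{2k}$. By Proposition \ref{linear}, for small $\lambda$ the zeros of $F$ in $\mathcal U_k$ correspond to the zeros of $\beta$ in the square $|u|,|s|<\eta_0$. The correspondence is analytic and uniformly bi-Lipschitz. For $\lambda=0$ we have $\beta=us$, which gives (1).

For small $\lambda$, Lemma \ref{morse} gives $\beta=\mathsf v_k+xy$, where $(x,y)$ is $C^1$-close to $(u,s)$ on a larger square. By Proposition \ref{value}, $\mathsf v_k\neq0$ and its sign is constant for small $\eps>0$ or $\alpha>0$. The zero set is then a portion of the hyperbola $xy=-\mathsf v_k$. It meets each side of the square transversally and exactly once, near its midpoint. So it consists of two arcs. The endpoints near $(\eta_0,0)$ and $(-\eta_0,0)$ have opposite signs of $x$, hence the two arcs lie on different branches of the hyperbola. Their distance is comparable to $|\mathsf v_k|^{1/2}$, and each of them converges to the union of a half of $\{s=0\}$ and a half of $\{u=0\}$. Together with Proposition \ref{value}, this proves (2) and (3).

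{\bf(4)} Take small disjoint neighborhoods $\mathcal U_2,\dots,\mathcal U_M$ as above, and put $Q_2=0$. For $1\leq i\leq M$ choose an open interval $J_i$ whose closure lies in $(Q_{2i},Q_{2i+2})\cap(0,\varrho^{-2})$, in such a way that the sets $J_i\times\{0\}$ and $\mathcal U_k$ cover $I\times\{0\}$. On $\overline{J_i}$ the operator $\mathcal L_Q$ is invertible. Hence the zeros of $F$ in a thin tube around $J_i\times\{0\}$ form an analytic graph over $J_i$, which tends to $f=0$ as $\lambda\to0$. By (2) and (3), this graph meets $\mathcal C_i^+$ if $i\geq2$, meets $\mathcal C_{i+1}^-$ if $i<M$, and meets none of the other arcs. In the union of the tubes and the $\mathcal U_k$, the zero set is thus a regular analytic curve with exactly $M$ components.
\end{proof}

\end{document}
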